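\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dHom}{d_{\nabla^{\Hom}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Discrete Connections via Idempotents]{Discrete Vector Bundles with Connection via Idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berwick-Evans, Hirani and Schubel proved that bundle-valued cochains on a locally ordered simplicial complex satisfy a Leibniz rule, naturality, the curvature identity and the Bianchi identity. We give a short proof of their theorem. All the parallel transports are stored in one idempotent $0$-cochain $P$, and the exterior covariant derivative becomes the ordinary coboundary followed by $P$. Each of the four identities is then one line of algebra with ordinary cochains.
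\end{abstract}

\maketitle

\section{Introduction}

Discrete exterior calculus replaces differential forms by simplicial cochains in such a way that the algebraic identities of the smooth theory hold exactly~\cite{Hi}. Berwick-Evans, Hirani and Schubel~\cite{BHS} carried the metric-free part of this calculus over to vector bundles with connection. They verify each identity by its own expansion on a simplex. The Leibniz rule takes a comparison of split sums, naturality a case analysis of collapsed faces, the formula for $d_\nabla^2$ a cancellation in a double sum, and the Bianchi identity a computation on a tetrahedron.

This paper replaces the four computations by one observation. A discrete connection, whatever its curvature, is a projection of the \emph{trivial} connection on the direct sum of its fibers.

\subsection*{Review of Grassmann connections in smooth geometry}
Let $V$ be a finite-dimensional vector space and $P\colon M\to\End(V)$ a smooth map with $P^2=P$. The image of $P$ is a subbundle of $M\times V$. It carries the \emph{Grassmann connection}, whose exterior covariant derivative and curvature are
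\[
d_\nabla\alpha=P\,d\alpha,\qquad F=P\,dP\wedge dP .
\]
Narasimhan and Ramanan~\cite{NR} showed that every unitary connection over a compact manifold has this form. We do not use their theorem. Its discrete counterpart is much easier, because $P$ can be written down one vertex at a time.

\subsection*{Statement of results}
A discrete vector bundle with connection $(E,\nabla)$ has a vector space $E_v$ at each vertex and an isomorphism $U_{uv}\colon E_v\to E_u$ along each edge. We prove the following, for the same operations as in~\cite{BHS}. Their definitions are recalled in \eqref{eq:pullback}--\eqref{eq:products}, \eqref{eq:dnabla}--\eqref{eq:dhom} and \eqref{eq:F}.

\begin{theorem}[{\cite[Theorem 1.5]{BHS}}]\label{thm:main}
Let $(E,\nabla)$ be a discrete vector bundle with connection on a locally ordered simplicial complex $X$, and let $f\colon Y\to X$ be an order-preserving simplicial map. The operations
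\begin{align*}
d_\nabla&\colon C^k(X;E)\to C^{k+1}(X;E),\\
\smile&\colon C^k(X;E)\times C^l(X)\to C^{k+l}(X;E),\\
\smile&\colon C^k(X;\Hom(E))\times C^l(X;E)\to C^{k+l}(X;E),\\
\dHom&\colon C^k(X;\Hom(E))\to C^{k+1}(X;\Hom(E)),\\
f^*&\colon C^k(X;E)\to C^k(Y;f^*E)
\end{align*}
and the curvature $F\in C^2(X;\Hom(E))$ satisfy, for all $\alpha\in C^k(X;E)$ and $w\in C^l(X)$:
\begin{enumerate}[label=(\roman*)]
\item $d_\nabla(\alpha\smile w)=d_\nabla\alpha\smile w+(-1)^k\alpha\smile dw$ (Proposition~\ref{prop:leibniz});
\item $f^*(\alpha\smile w)=f^*\alpha\smile f^*w$ and $f^*d_\nabla=d_{f^*\nabla}f^*$ (Proposition~\ref{prop:natural});
\item $d_\nabla d_\nabla\alpha=F\smile\alpha$ (Proposition~\ref{prop:square});
\item $\dHom F=0$ (Proposition~\ref{prop:bianchi}).
\end{enumerate}
\end{theorem}

\begin{remark}
The statement in~\cite{BHS} calls $f$ an abstract simplicial map, but $f^*E$ and $f^*\alpha$ are defined there only when $f$ preserves the order. We have made this hypothesis explicit. Without it (ii) is false; see Remark~\ref{rem:order}.
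\end{remark}

The proof constructs a vector space $V$ containing all the fibers and an idempotent $\End(V)$-valued $0$-cochain $P$ for which
\[
d_\nabla\alpha=P\smile d\alpha,\qquad \dHom B=P\smile dB\smile P,\qquad F=P\smile dP\smile dP .
\]
The right-hand sides use only the ordinary coboundary and cup product. Once these formulas are known, the parallel transports play no further role, and none of (i)--(iv) has to be evaluated on a simplex. The theorem on connection $1$-cochains \cite[Theorem 1.7]{BHS} follows as Corollary~\ref{cor:gauge}.

\subsection{Related work}
The algebra of Grassmann connections used in \S\S\ref{sec:derivative}--\ref{sec:curvature} is classical, also over noncommutative differential graded algebras; see Connes~\cite{Co} and Karoubi~\cite{Ka}. Cuntz and Quillen~\cite[\S8]{CQ} observed that a connection for the universal calculus of an algebra amounts to a splitting of the module off a free one, and so is a Grassmann connection. Lemma~\ref{lem:P} is a vertexwise variant of that observation and of~\cite{NR}. The contribution here is to recognize the simplicial operations of~\cite{BHS} in this form and to deduce Theorem~\ref{thm:main}.

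The closest alternative to direct computation treats the sections of $E$ as a module over the functions on the vertices, following Dimakis and M\"uller-Hoissen~\cite{DM}. In this way van Looy and Zanchetta~\cite[\S5]{VZ} match connections with families of edge maps and compute the curvature on triangles, and Prots~\cite[\S5.3]{Pr} derives the curvature and Bianchi identities. This route extends $\nabla$ to a tensor product by the Leibniz rule and checks that the extension is well defined. To reach Theorem~\ref{thm:main} from there, one must identify the tensor product with $C^\bullet(X;E)$, represent module endomorphisms by homomorphism-valued cochains, recover the operators on simplices, and treat pullbacks. The proof below uses no tensor products, no extension from generators and no description of module endomorphisms, and naturality comes from pulling back $P$. A Grassmann connection does appear in~\cite{VZ}, but as a fixed reference connection whose edge maps are zero. Here the idempotent is built from the given connection.

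Arias Abad and Crainic~\cite[\S2.3]{AC} use the analog of $d_\nabla$ and its Leibniz rule on the nerve of a groupoid. Kock~\cite{Ko} gives an earlier combinatorial Bianchi identity.

\section{Background}\label{sec:background}

\subsection{Locally ordered complexes}
A simplicial complex is \emph{locally ordered} if the vertices of each simplex are totally ordered, compatibly with passage to faces. We always list vertices in increasing order, and write $[0,\dots,k]$ for a typical $k$-simplex. This orients every simplex, so cochains need only be specified on increasing lists. The face of $\sigma$ that omits vertex $i$ is denoted $\sigma_i$. A simplicial map is \emph{order-preserving} if it is weakly increasing on each simplex. From now on $f\colon Y\to X$ is such a map.

\subsection{Cochains with constant coefficients}
For a vector space $W$, let $C^k(X;W)$ be the space of $W$-valued functions on the $k$-simplices. We write $C^k(X)$ for scalar values. The coboundary, cup product and pullback are
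\begin{align}
da(\sigma)&=\sum_i(-1)^i a(\sigma_i),\qquad (ab)[0,\dots,k+l]=a[0,\dots,k]\;b[k,\dots,k+l],\label{eq:ordinary}\\
f^*a(\sigma)&=\begin{cases}a(f(\sigma))&\text{if $f$ is injective on $\sigma$,}\\ 0&\text{otherwise,}\end{cases}\label{eq:pullback}
\end{align}
for $a$ of degree $k$ and $b$ of degree $l$. Values are multiplied by scaling a vector, applying a linear map to a vector, or composing linear maps. We write this ordinary cup product by juxtaposition. The operator $d$ acts only on the next symbol, so $P\,dB\,P$ means $P(dB)P$.

The next lemma is textbook material (see, e.g.,~\cite{Mu}) and involves no bundle. We include a proof so that the argument depends on no outside result.

\begin{lemma}\label{lem:ordinary}
The cup product is associative, and
\[
dd=0,\qquad f^*d=df^*,\qquad f^*(ab)=(f^*a)(f^*b),\qquad d(ab)=da\,b+(-1)^ka\,db .
\]
\end{lemma}

\begin{proof}
Both bracketings of a triple product evaluate the factors on the same three faces. The identity $f^*(ab)=(f^*a)(f^*b)$ is clear on a simplex where $f$ is injective. On any other simplex $f$ identifies two consecutive vertices. These lie together in the front face or in the back face, so both sides vanish.

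View simplices as monomials in the exterior algebra on the vertices. Let $\partial$ be the odd derivation sending each vertex to $1$, and $f_*$ the algebra map induced by $f$. Then $da=a\circ\partial$ and $f^*a=a\circ f_*$. The identities $\partial\partial=0$ and $\partial f_*=f_*\partial$ hold on vertices and pass to products, which gives $dd=0$ and $f^*d=df^*$.

Finally, write a $(k+l+1)$-simplex as $\rho\tau$, where the $k$-simplex $\rho$ ends at $u$ and $\tau$ starts at $v$. Then
\[
d(ab)(\rho\tau)=a\bigl((\partial\rho)v\bigr)\,b(\tau)-(-1)^k a(\rho)\,b(u\,\partial\tau).
\]
Substituting $a((\partial\rho)v)=da(\rho v)+(-1)^ka(\rho)$ and $b(u\,\partial\tau)=b(\tau)-db(u\tau)$ gives the last identity.
\end{proof}

We use these rules below without further mention.

\section{Discrete vector bundles as images of idempotents}\label{sec:bundles}

\subsection{Bundles and bundle-valued cochains}
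The definitions in this subsection are those of~\cite{BHS}.

\begin{definition}
A \emph{discrete vector bundle with connection} $(E,\nabla)$ on $X$ consists of a finite-dimensional real or complex vector space $E_v$ for each vertex $v$, and an isomorphism $U_{uv}\colon E_v\to E_u$ for each edge $[u,v]$. Its \emph{pullback} $(f^*E,f^*\nabla)$ has fiber $E_{f(x)}$ at $x$ and transport $U_{f(x)f(y)}$ along $[x,y]$, where $U_{vv}:=\Id$.
\end{definition}

\begin{definition}
An element of $C^k(X;E)$ assigns to each simplex $[0,\dots,k]$ a vector in $E_0$. An element of $C^k(X;\Hom(E))$ assigns to it a linear map $E_k\to E_0$. The pullback of an $E$-valued cochain is given by~\eqref{eq:pullback}. With first factor of degree $k$ and second of degree $l$, the products are
\begin{equation}\label{eq:products}
\begin{aligned}
(\alpha\smile w)[0,\dots,k+l]&=\alpha[0,\dots,k]\;w[k,\dots,k+l],\\
(B\smile\beta)[0,\dots,k+l]&=B[0,\dots,k]\;\beta[k,\dots,k+l],
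\end{aligned}
\end{equation}
where $\alpha,\beta$ are $E$-valued, $w$ is scalar-valued and $B$ is homomorphism-valued.
\end{definition}

\subsection{The idempotent of a connection}

\begin{definition}
A \emph{presentation} of $(E,\nabla)$ is a vector space $V$ containing each fiber as a subspace, together with a projection $P_u\in\End(V)$ onto $E_u$ for each vertex $u$, such that
\begin{equation}\label{eq:presentation}
P_u|_{E_v}=U_{uv}\qquad\text{for every edge }[u,v].
\end{equation}
The subspaces may overlap or coincide. The projections form a cochain $P\in C^0(X;\End(V))$ with $PP=P$.
\end{definition}

\begin{lemma}\label{lem:P}
Every $(E,\nabla)$ has a presentation. If $P$ presents $(E,\nabla)$, then $f^*P$ presents $(f^*E,f^*\nabla)$.
\end{lemma}

\begin{proof}
Take $V=\bigoplus_vE_v$. On the summand $E_v$, define $P_u$ to be $U_{uv}$ if $v=u$ or $[u,v]$ is an edge, and zero otherwise. Then $P_u$ maps $V$ into $E_u$, is the identity on $E_u$, and satisfies~\eqref{eq:presentation}.

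In any presentation~\eqref{eq:presentation} also holds for $u=v$. Hence $P_{f(x)}|_{E_{f(y)}}=U_{f(x)f(y)}$ for every edge $[x,y]$ of $Y$.
\end{proof}

Fix a presentation. We regard a vector in $E_0$ as a vector in $V$. We regard a linear map $E_k\to E_0$ as an endomorphism of $V$ by precomposing it with $P_k$; restriction to $E_k$ recovers the original map. On $[0,\dots,k]$, left multiplication by $P$ applies $P_0$ and right multiplication by $P$ precomposes with $P_k$. Therefore
\begin{equation}\label{eq:spaces}
\begin{aligned}
C^k(X;E)&=\{\alpha\in C^k(X;V)\mid P\alpha=\alpha\},\\
C^k(X;\Hom(E))&=\{B\in C^k(X;\End(V))\mid PB=B=BP\}.
\end{aligned}
\end{equation}
Under these identifications $f^*\alpha$, $\alpha\smile w$ and $B\smile\beta$ are the ordinary $f^*\alpha$, $\alpha w$ and $B\beta$, since the defining formulas are the same and $P_k$ fixes $\beta[k,\dots,k+l]$.

\section{The exterior covariant derivative as a projected coboundary}\label{sec:derivative}

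\begin{definition}
For $\alpha\in C^k(X;E)$, $B\in C^k(X;\Hom(E))$ and $\sigma=[0,\dots,k+1]$, set as in~\cite{BHS}
\begin{align}
d_\nabla\alpha(\sigma)&=U_{01}\,\alpha(\sigma_0)+\sum_{i=1}^{k+1}(-1)^i\alpha(\sigma_i),\label{eq:dnabla}\\
\dHom B(\sigma)&=U_{01}\,B(\sigma_0)+\sum_{i=1}^{k}(-1)^iB(\sigma_i)+(-1)^{k+1}B(\sigma_{k+1})\,U_{k,k+1}.\label{eq:dhom}
\end{align}
\end{definition}

\begin{lemma}\label{lem:Pd}
In any presentation, $d_\nabla\alpha=P\,d\alpha$ and $\dHom B=P\,dB\,P$.
\end{lemma}

\begin{proof}
In the sums $d\alpha(\sigma)$ and $dB(\sigma)$, the term from $\sigma_0$ takes values in $E_1$, where $P_0$ is $U_{01}$. All other terms take values in $E_0$, where $P_0$ is the identity. This proves the first formula. For the second, also restrict each term to $E_{k+1}$. A face ending at $k+1$ returns the original value of $B$. The remaining face returns $B(\sigma_{k+1})P_k|_{E_{k+1}}=B(\sigma_{k+1})U_{k,k+1}$.
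\end{proof}

\begin{proposition}[Leibniz rules]\label{prop:leibniz}
Let $\alpha\in C^k(X;E)$, $w\in C^l(X)$, $B\in C^k(X;\Hom(E))$ and $\beta\in C^l(X;E)$. Then
\begin{align*}
d_\nabla(\alpha\smile w)&=d_\nabla\alpha\smile w+(-1)^k\alpha\smile dw,\\
d_\nabla(B\smile\beta)&=\dHom B\smile\beta+(-1)^kB\smile d_\nabla\beta .
\end{align*}
\end{proposition}

\begin{proof}
Multiply the ordinary Leibniz rule by $P$, and use $P\alpha=\alpha$, $\beta=P\beta$ and $PB=BP$:
\[
P\,d(\alpha w)=(P\,d\alpha)\,w+(-1)^k\alpha\,dw,\qquad
P\,d(B\beta)=(P\,dB\,P)\,\beta+(-1)^kB\,(P\,d\beta).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:determined}
A homomorphism-valued cochain is determined by its products with sections $s\in C^0(X;E)$, because $s[k]\in E_k$ is arbitrary. The second Leibniz rule therefore characterizes $\dHom$, which is how that operator is introduced in~\cite{BHS}.
\end{remark}

\begin{proposition}[Naturality]\label{prop:natural}
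We have $f^*(\alpha\smile w)=f^*\alpha\smile f^*w$ and $f^*d_\nabla\alpha=d_{f^*\nabla}f^*\alpha$.
\end{proposition}

\begin{proof}
The first identity holds for all $V$-valued cochains. Since $f^*P$ presents the pullback bundle,
\[
f^*d_\nabla\alpha=f^*(P\,d\alpha)=(f^*P)\,d(f^*\alpha)=d_{f^*\nabla}f^*\alpha.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:order}
Naturality fails for general simplicial maps. Take the trivial line bundle on the edge $[0,1]$, and let $e_0,e_1$ be the indicator functions of the vertices, so that $e_0\smile de_1=de_1$. Pullback by the flip of the edge exchanges $e_0$ and $e_1$. Naturality would then give $e_1\smile de_0=de_0$, whose two sides take the values $0$ and $-1$.
\end{remark}

\section{Curvature of the idempotent}\label{sec:curvature}

\subsection{The curvature and Bianchi identities}

\begin{definition}
The \emph{curvature} of $(E,\nabla)$ is the cochain $F\in C^2(X;\Hom(E))$ with
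\begin{equation}\label{eq:F}
F[0,1,2]=U_{01}U_{12}-U_{02}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:F}
We have $F=P\,dP\,dP$ and $P\,dP\,P=0$.
\end{lemma}

\begin{proof}
The value of $P\,dP\,P$ on $[0,1]$ is $P_0(P_1-P_0)P_1=0$. Hence the value of $P\,dP\,dP$ on $[0,1,2]$ is
\[
P_0(P_1-P_0)(P_2-P_1)=P_0P_1P_2-P_0P_2=(U_{01}U_{12}-U_{02})P_2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:square}
For every $\alpha\in C^k(X;E)$ we have $d_\nabla d_\nabla\alpha=F\smile\alpha$.
\end{proposition}

\begin{proof}
Differentiating $\alpha=P\alpha$ gives $d\alpha=dP\,\alpha+P\,d\alpha$. By Lemma~\ref{lem:F},
\[
P\,d(P\,d\alpha)=P\,dP\,d\alpha=(P\,dP\,dP)\,\alpha+(P\,dP\,P)\,d\alpha=F\alpha.\qedhere
\]
\end{proof}

By Remark~\ref{rem:determined}, no other cochain has this property. Thus~\eqref{eq:F} agrees with the definition $F:=d_\nabla\circ d_\nabla$ of~\cite{BHS}.

\begin{proposition}[Bianchi identity]\label{prop:bianchi}
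We have $\dHom F=0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:F} gives $dF=dP\,dP\,dP$, and~\eqref{eq:spaces} gives $F=FP$. So
\[
P\,dF\,P=F\,dP\,P=F\,(P\,dP\,P)=0.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Gauges and the connection 1-cochain}
Working on one component of $X$ at a time, choose a vector space $W$ and a \emph{gauge}, that is, isomorphisms $\iota_v\colon W\to E_v$. Bundle-valued cochains then take values in $W$, and homomorphism-valued cochains in $\End(W)$. The \emph{connection $1$-cochain} is $A[u,v]=\iota_u^{-1}U_{uv}\iota_v-\Id$.

\begin{corollary}[{\cite[Theorem 1.7]{BHS}}]\label{cor:gauge}
In the gauge $\iota$:
\begin{enumerate}
\item $d_\nabla a=da+Aa$, and $\dHom b=db+Ab-(-1)^kbA$ for $b$ of degree $k$;
\item the connection $1$-cochain of $f^*\nabla$ in the gauge $f^*\iota$ is $f^*A$;
\item $F=dA+AA$ and $dF+AF-FA=0$;
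\item replacing $\iota$ by $\iota g^{-1}$, where $g_v\in\mathrm{GL}(W)$, replaces $A$ by $gAg^{-1}-dg\,g^{-1}$ and $F$ by $gFg^{-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\pi_v=\iota_v^{-1}P_v\colon V\to W$. Then $\iota\pi=P$, $\pi\iota=\Id$ and $A=\pi\,d\iota=-d\pi\,\iota$. The cochains $\alpha$ and $B$ are represented in the gauge by $a=\pi\alpha$ and $b=\pi B\iota$. By Lemma~\ref{lem:Pd} their derivatives are represented by $\pi\,d(\iota a)$ and $\pi\,d(\iota b\pi)\,\iota$, which expand to (1). Applying $f^*$ to $A=\pi\,d\iota$ gives (2). Since $(d+A)^2a=(dA+AA)a$, item (3) restates Propositions~\ref{prop:square} and~\ref{prop:bianchi}. For (4), substitute $\iota g^{-1}$ for $\iota$ and $g\pi$ for $\pi$ in $\pi\,d\iota$ and $\pi F\iota$, and use $g\,d(g^{-1})=-dg\,g^{-1}$.
\end{proof}

\section{Conclusion and outlook}

The four identities of Theorem~\ref{thm:main} follow from the rules for ordinary cochains and the equation $PP=P$. The proof never inverts a transport map and never uses the finiteness of $X$ or of the fiber dimensions. The theorem therefore holds for arbitrary linear edge maps between arbitrary vector spaces, on any locally ordered complex.

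We have not revisited the separate results of~\cite{BHS} on twisted cohomology and coarsening. The projections $P_u$ are in general not orthogonal, and it remains to be seen whether presentations also help with metric constructions such as a bundle-valued Hodge star.

\end{document}
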